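\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\title{A short proof of the rescaling theorem for Navier--Stokes equations in half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $v$ be the strong solution of the Navier--Stokes problem in $\R^3_+=\{x=(x',x_3):x_3>0\}$,
\begin{equation}\label{NS}
\begin{gathered}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla q=0,\qquad \dv v=0,\\
v|_{x_3=0}=0,\qquad v|_{t=0}=v_0,
\end{gathered}
\end{equation}
with smooth, decaying, solenoidal data $v_0$ that vanish on the boundary. Suppose that it exists only up to a finite time $T$. We need the following classical qualitative facts about strong solutions (see \cite{Hey} and \cite{Gal}):
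\begin{equation}\label{strong}
\begin{gathered}
v\in C^1(]0,T[;H^3(\R^3_+)),\\
g(t):=\sup_{0<\tau\le t}\|v(\cdot,\tau)\|_\infty<\infty\quad(t<T),\qquad \lim_{t\to T}g(t)=\infty .
\end{gathered}
\end{equation}

For the Cauchy problem, Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} showed that magnifying a solution around its largest values produces a non-zero mild bounded ancient solution. Seregin and \v Sver\'ak \cite{SS} proved the corresponding theorem for (\ref{NS}). The purpose of this note is to give a short and elementary proof of their result.

We recall the definitions used in \cite{SS}. Let $Q_-=\R^3\times]-\infty,0[$, and let $\Omega$ be $\R^3$ or $\R^3_+$. The weak form of the equations in $\Omega\times]-\infty,0[$ is
\begin{gather}
\int_{-\infty}^0\int_\Omega u\cdot\nabla\psi\,dx\,dt=0,\label{weakdiv}\\
\int_{-\infty}^0\int_\Omega\Big(u\cdot(\partial_t\varphi+\Delta\varphi)+u\otimes u:\nabla\varphi+p\dv\varphi\Big)dx\,dt=0\label{weak}
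\end{gather}
for all $\psi\in C_0^\infty(Q_-)$ and all vector fields $\varphi\in C_0^\infty(Q_-)$ that vanish on $\partial\Omega$.

\begin{definition}\label{def}
Let $u$ be bounded and satisfy (\ref{weakdiv}) and (\ref{weak}).

For $\Omega=\R^3$, we call $u$ a mild bounded ancient solution if the pressure can be taken in $L_\infty(-\infty,0;BMO(\R^3))$.

For $\Omega=\R^3_+$, we call $u$ a mild bounded ancient solution if the pressure can be taken in the form $p=p^1+p^2$, where
\begin{itemize}
\item[(i)] $\Delta p^1=-\dv\dv(u\otimes u)$, $\partial_3p^1|_{x_3=0}=0$, and $p^1$, continued evenly in $x_3$, lies in $L_\infty(-\infty,0;BMO(\R^3))$;
\item[(ii)] for each $t<0$, the function $p^2(\cdot,t)$ is harmonic, $|\nabla p^2|\le c\ln(2+1/x_3)$, and $\sup_{x'}|\nabla p^2(x',x_3,t)|\to0$ as $x_3\to\infty$.
\end{itemize}
\end{definition}

The conditions on the pressure exclude flows driven from infinity. They are equivalent to the usual integral equations \cite{BS}, but we shall not use this.

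By (\ref{strong}), the function $\|v(\cdot,t)\|_\infty$ is continuous on $]0,T[$ and $v(\cdot,t)$ vanishes at infinity. Considering the first times at which this function reaches high levels, we find points $x^{(k)}\in\R^3_+$ and times $t_k\to T$ with
$$M_k:=|v(x^{(k)},t_k)|=g(t_k)\to\infty .$$
For any such sequence, put $d_k=M_kx_3^{(k)}$ and
\begin{equation}\label{scale}
u^{(k)}(y,s)=\frac1{M_k}\,v\Big(x'^{(k)}+\frac{y'}{M_k},\ \frac{y_3}{M_k},\ t_k+\frac s{M_k^2}\Big).
\end{equation}

The main result of \cite{SS} is the first assertion of the next theorem. Its real content is the way the solution arises, since a constant vector is already a mild bounded ancient solution in $\R^3$. We therefore include the convergence statements from Sections 4 and 5 of that paper.

\begin{theorem}\label{main}
If the solution of (\ref{NS}) blows up at time $T$, then there is a non-zero mild bounded ancient solution $u$ in $\R^3$ or in $\R^3_+$. More precisely, along a subsequence one of the following holds.
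\begin{itemize}
\item[1.] $d_k\to\infty$, and $u^{(k)}(y+d_ke_3,s)\to u(y,s)$ uniformly on bounded subsets of $\R^3\times]-\infty,0]$. The limit is a mild bounded ancient solution in $\R^3$, and $|u|\le1=|u(0,0)|$.
\item[2.] $d_k\to a\in\,]0,\infty[$, and $u^{(k)}\to u$ uniformly on bounded subsets of $\overline{\R^3_+}\times]-\infty,0]$. The limit is a mild bounded ancient solution in $\R^3_+$, it vanishes on the boundary, $|u|\le1=|u(ae_3,0)|$, and
\begin{equation}\label{logfinal}
|\nabla p^2(y,s)|\le c\ln(1+1/y_3).
\end{equation}
\end{itemize}
In both cases $|\nabla u|\le c$.
\end{theorem}

Here and below, $c$ denotes absolute constants. Note that (\ref{logfinal}) gives both conditions on $\nabla p^2$ in Definition \ref{def}. We also recover the regularity criterion of \cite{SS}.

\begin{pro}\label{small}
There is an absolute constant $\varepsilon>0$ such that a strong solution satisfying $x_3|v(x,t)|\le\varepsilon$ in $\R^3_+\times]0,T[$ cannot blow up at time $T$.
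\end{pro}

The proof in \cite{SS} rests on Solonnikov's pointwise estimates for the Green tensor and related kernels \cite{Sol}. These are followed by weighted $BMO$ estimates and a bootstrap for spatial and time derivatives. The same kernels are used in \cite{BS}. A rescaling argument for mild solutions also appears in the work of Giga, Hsu and Maekawa \cite{GHM}. Albritton and Barker \cite{AB} proved a local theorem for curved boundaries, which we do not treat. They rely instead on the $L_\infty$ theory of the Stokes semigroup begun by Abe and Giga \cite{AG}.

We use neither the Green tensor nor the Stokes semigroup. The harmonic pressure is a boundary potential of $\partial_3u$. When Duhamel's formula for the \emph{heat} equation is inserted into this potential, the term containing the harmonic pressure drops out. This yields (\ref{logfinal}) at once, in terms of the velocity and the force, and the velocity can then be estimated as a solution of the heat equation. The force is bounded by $c\|u\|_\infty\|\nabla u\|_\infty$, which is linear in the gradient, so a single absorption replaces the bootstrap. Apart from (\ref{strong}) and basic facts on Sobolev spaces, the only result we quote is that double Riesz transforms map $L_\infty$ to $BMO$ \cite[Chapter IV]{Stein}.

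The ingredients have a history. The cancellation just described is the one behind Ukai's solution formula \cite{Ukai}, and (\ref{formula}) below is a form of his expression for the pressure. The harmonic pressure is recovered from boundary values of the velocity gradient in \cite{GHM} and \cite{MMP}. Linear $L_\infty$ estimates like those of Lemma \ref{stokes} go back to \cite{DHP} and \cite{Sol}. The separation of near and far contributions in Lemma \ref{helm} is a standard device; compare \cite{Con}. What we add is the direct derivation of the estimates and the way they are closed.

\section{Preliminaries}

Let $\Gamma$ be the heat kernel, $E(x)=1/(4\pi|x|)$, and $x^*=(x',-x_3)$. The Dirichlet heat semigroup, acting on each component of a vector field, is
$$S(\tau)h(x)=\int_{\R^3_+}\big(\Gamma(x-y,\tau)-\Gamma(x-y^*,\tau)\big)h(y)\,dy .$$
The derivatives of order $j\le3$ of its kernel are bounded by $c\tau^{-(3+j)/2}e^{-|x-y|^2/8\tau}$. Integrating in $y'$, and splitting the integral in $y_3$ at $\sqrt\tau$, we get
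\begin{equation}\label{heat}
\|\nabla^jS(\tau)h\|_\infty\le c\,\tau^{-(j+\theta)/2}\|x_3^\theta h\|_\infty,\qquad 0\le j\le3,\quad\theta\in\{0,\tfrac12\}.
\end{equation}
If $w$ is of class $C^1$ in time with values in $H^2\cap H^1_0(\R^3_+)$, then
\begin{equation}\label{duhamel}
w(t)=S(\sigma)w(t-\sigma)+\int_0^\sigma S(\tau)(\partial_tw-\Delta w)(t-\tau)\,d\tau .
\end{equation}

For vector fields $b$ on $\R^2$ and $h$ on $\R^3_+$, each either bounded or square integrable, define
$$Nb(x)=2\int_{\R^2}\nabla^2E(x'-y',x_3)\,b(y')\,dy',\qquad \Pi(\tau)h=N\big(\partial_3S(\tau)h|_{x_3=0}\big).$$
A hat will denote the Fourier transform in $x'$. Since $2\widehat E=|\xi|^{-1}e^{-|\xi|x_3}$ for $x_3>0$, we have for $b\in L_2$
\begin{equation}\label{symbol}
\widehat{Nb}=\frac{e^{-|\xi|x_3}}{|\xi|}\,(\zeta\cdot\widehat b)\,\zeta,\qquad \zeta=(i\xi_1,i\xi_2,-|\xi|).
\end{equation}
The dot product here is bilinear, so that $\zeta\cdot\zeta=0$.

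\begin{lemma}\label{kernel}
For $x\in\R^3_+$ and $\tau>0$,
$$|\Pi(\tau)h(x)|\le\frac{c\,\|h\|_\infty}{\sqrt\tau\,(x_3+\sqrt\tau)}.$$
Moreover, $\Pi(\tau)h(x)$ is the integral of $h$ against a kernel whose norm in $L_1(\R^3_+)$ is at most $c/(x_3\sqrt\tau)$.
\end{lemma}

\textsc{Proof.} By homogeneity, $\int_{\R^2}|\nabla^{2+j}E(y',x_3)|\,dy'=c_jx_3^{-1-j}$. Together with Fubini's theorem and the bound on the kernel of $\partial_3S(\tau)$, this gives the second assertion.

Let $\|h\|_\infty=1$, $b=\partial_3S(\tau)h|_{x_3=0}$ and $W=Nb$. By (\ref{heat}), $|b|\le c\tau^{-1/2}$ and $|\Delta'b|\le c\tau^{-3/2}$, where $\Delta'=\partial_1^2+\partial_2^2$. Hence $|\partial_3^jW|\le c\tau^{-1/2}x_3^{-1-j}$ for $j=0,1,2$. As $W$ is harmonic, we also have $|\partial_3^2W|=|N\Delta'b|\le c\tau^{-3/2}x_3^{-1}$. The two bounds on $\partial_3^2W$ combine to give
$$|W(x)|=\Big|\int_{x_3}^\infty(z-x_3)\,\partial_3^2W(x',z)\,dz\Big|\le\frac c{\sqrt\tau}\int_{x_3}^\infty\frac{dz}{(z+\sqrt\tau)^2},$$
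which is the first assertion. $\Box$

\medskip
The next lemma is all that we need about the Stokes system.

\begin{lemma}\label{stokes}
Let $I$ be a compact interval, $w\in C^1(I;H^3(\R^3_+))$, and let $f\in C(I;H^1(\R^3_+))$ be bounded. Assume that
$$\partial_tw-\Delta w+\nabla p=f,\qquad \dv w=\dv f=0,\qquad w|_{x_3=0}=0,\quad f_3|_{x_3=0}=0 .$$
Write $\|\cdot\|$ for the supremum norm on $\R^3_+\times I$. If $[t-r^2,t]\subset I$, then
\begin{gather}
\nabla p(t)=\Pi(r^2)w(t-r^2)+\int_0^{r^2}\Pi(\tau)f(t-\tau)\,d\tau,\label{formula}\\
|\nabla p(x,t)|\le c\,\big(r^{-2}\|w\|+\|f\|\big)\ln(1+r/x_3).\label{pressure}
\end{gather}
If $[t-2r^2,t]\subset I$, then also
\begin{equation}\label{gradient}
\|\nabla w(t)\|_\infty\le c\,\big(r^{-1}\|w\|+r\|f\|\big).
\end{equation}
\end{lemma}

\textsc{Proof.} By scaling, we may take $r=1$. The equation shows that $\nabla p\in C(I;H^1)$ and $\Delta p=0$. At a fixed time and for almost every $\xi$, the function $\widehat{\nabla p}(\xi,\cdot)$ is square integrable and is annihilated by $\partial_3^2-|\xi|^2$. It is therefore proportional to $e^{-|\xi|x_3}$. Using $\partial_3\partial_\alpha p=\partial_\alpha\partial_3p$ for $\alpha=1,2$, we find
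\begin{equation}\label{harmonic}
\widehat{\nabla p}(\xi,x_3)=-\frac{e^{-|\xi|x_3}}{|\xi|}\,\widehat{\partial_3p}(\xi,0)\,\zeta .
\end{equation}
On the boundary, incompressibility and the third component of the equation give
$$\partial_3w_3=0,\qquad \partial_3p=\partial_3^2w_3=-\partial_1\partial_3w_1-\partial_2\partial_3w_2 .$$
Thus $\widehat{\partial_3p}(\xi,0)=-\zeta\cdot\widehat{\partial_3w}(\xi,0)$, and comparison with (\ref{symbol}) shows that
\begin{equation}\label{layer}
\nabla p=N(\partial_3w|_{x_3=0}).
\end{equation}

Now comes the cancellation. By (\ref{harmonic}) and $\zeta\cdot\zeta=0$, we have $\zeta\cdot\widehat{\nabla p}=0$ at every height. For fixed $\xi$, the semigroup acts on all components by the same scalar integral operator in $x_3$. So $\zeta\cdot\widehat{S(\tau)\nabla p}=0$ as well, and (\ref{symbol}) yields
\begin{equation}\label{cancel}
\Pi(\tau)\nabla p(t')=0\qquad\mbox{for all }\tau>0,\ t'\in I .
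\end{equation}

Insert (\ref{duhamel}), with $\sigma=1$ and $\partial_tw-\Delta w=f-\nabla p$, into (\ref{layer}). We may take $N$ and the trace under the integral sign. Indeed, $\|S(\tau)\|_{L_2\to H^{7/4}}\le c\tau^{-7/8}$ for $\tau\le1$, and $h\mapsto N(\partial_3h|_{x_3=0})(x)$ is continuous on $H^{7/4}(\R^3_+)$. In view of (\ref{cancel}), the result is (\ref{formula}).

Estimate (\ref{pressure}) follows from (\ref{formula}) and Lemma \ref{kernel}, because
$$\frac1{x_3+1}\le\ln(1+1/x_3),\qquad \int_0^1\frac{d\tau}{\sqrt\tau\,(x_3+\sqrt\tau)}=2\ln(1+1/x_3).$$

Finally, let $[t-2,t]\subset I$. Since $\ln(1+1/x_3)\le x_3^{-1/2}$, estimate (\ref{pressure}) gives $x_3^{1/2}|\nabla p|\le c(\|w\|+\|f\|)$ throughout $[t-1,t]$. Then (\ref{duhamel}) and (\ref{heat}) imply
$$\|\nabla w(t)\|_\infty\le c\|w\|+c\int_0^1\Big(\tau^{-1/2}\|f\|+\tau^{-3/4}(\|w\|+\|f\|)\Big)d\tau ,$$
and (\ref{gradient}) follows. $\Box$

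\medskip
It remains to treat the first part of the pressure. Let $u\in H^3(\R^3_+)$ be solenoidal and vanish on the boundary. Continue it to $\R^3$ by $u(x^*)=u(x)^*$. The continuation is solenoidal, Lipschitz, and belongs to $H^1(\R^3)$. With $R_i$ the Riesz transforms, and summation over repeated indices, set
\begin{equation}\label{p1}
p^1=R_iR_j(u_iu_j),\qquad f=-u\cdot\nabla u-\nabla p^1 .
\end{equation}
Then $p^1$ is even in $x_3$, and $\Delta p^1=-\dv\dv(u\otimes u)$.

\begin{lemma}\label{helm}
The field $f$ belongs to $H^1$ and depends continuously on $u\in H^3(\R^3_+)$. It satisfies $\dv f=0$ and $f_3|_{x_3=0}=0$. Moreover,
\begin{equation}\label{p1est}
\|p^1\|_{BMO}\le c\|u\|_\infty^2,\qquad \|\nabla p^1\|_\infty+\|f\|_\infty\le c\|u\|_\infty\|\nabla u\|_\infty .
\end{equation}
For every $\rho>0$ there are kernels $K^\rho_{ij}$, independent of $u$, such that
\begin{equation}\label{split}
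\|K^\rho_{ij}\|_{L_1(\R^3)}\le c/\rho,\qquad \|\nabla p^1-K^\rho_{ij}*(u_iu_j)\|_\infty\le c\rho\|\nabla u\|_\infty^2 .
\end{equation}
In particular, $\nabla p^1$ is continuous.
\end{lemma}

\textsc{Proof.} The field $u\cdot\nabla u$ lies in $H^1_0(\R^3_+)$ and depends continuously on $u$. Hence its reflection, and with it $\partial_lp^1=R_lR_i(u\cdot\nabla u_i)$, lies in $H^1(\R^3)$ and depends continuously on $u$. The equation for $p^1$ means that $\dv f=0$. The component $f_3$ is odd in $x_3$, so its trace vanishes. The $BMO$ bound is the quoted property of $R_iR_j$.

We have $\nabla p^1=\nabla E*F$, where $F=\partial_i\partial_j(u_iu_j)=\partial_iu_j\,\partial_ju_i\in L_1\cap L_\infty$. Fix $\chi\in C_0^\infty(\R^3)$ equal to $1$ near the origin, and let $\chi_\rho=\chi(\cdot/\rho)$. Integration by parts gives
$$\nabla p^1=(\chi_\rho\nabla E)*F+K^\rho_{ij}*(u_iu_j),\qquad K^\rho_{ij}=\partial_i\partial_j\big((1-\chi_\rho)\nabla E\big).$$
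By homogeneity, the $L_1$ norms of the two kernels are $c\rho$ and $c/\rho$. This proves (\ref{split}). For $u\ne0$, the choice $\rho=\|u\|_\infty/\|\nabla u\|_\infty$ gives the second bound in (\ref{p1est}). $\Box$

\section{Scaling}

The fields (\ref{scale}) solve the Navier--Stokes equations in $\R^3_+\times]-t_kM_k^2,0]$, vanish on the boundary, and satisfy
\begin{equation}\label{norm}
|u^{(k)}|\le1=|u^{(k)}(d_ke_3,0)| .
\end{equation}
Continue them to $\R^3$ by reflection, and define $p^{1(k)}$ and $f^{(k)}$ by (\ref{p1}). Let $p^{2(k)}$ be the rescaled pressure minus $p^{1(k)}$. Then
\begin{equation}\label{eqk}
\partial_su^{(k)}-\Delta u^{(k)}+\nabla p^{2(k)}=f^{(k)}\qquad\mbox{for }y_3>0 .
\end{equation}
By (\ref{strong}) and Lemma \ref{helm}, Lemma \ref{stokes} applies to this system on every compact time interval. Let $s_k=M_k^2(T/2-t_k)$ be the rescaled time corresponding to $t=T/2$. Note that $s_k\to-\infty$.

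\begin{pro}\label{uniform}
For all large $k$, all $y\in\R^3_+$ and all $s,s'\in[s_k,0]$,
\begin{gather}
|\nabla u^{(k)}(y,s)|+|f^{(k)}(y,s)|+\|p^{1(k)}(s)\|_{BMO}\le c,\label{u1}\\
|\nabla p^{2(k)}(y,s)|\le c\ln(1+1/y_3),\label{u2}\\
|u^{(k)}(y,s)-u^{(k)}(y,s')|\le c\,|s-s'|^{1/2}.\label{u3}
\end{gather}
\end{pro}

\textsc{Proof.} Let $I=[s_k-2,0]$ and $L_k=\sup_{s\in I}\|\nabla u^{(k)}(s)\|_\infty$. For large $k$, the interval $[s_k-2,s_k]$ corresponds to a part of $[T/4,T/2]$. By (\ref{strong}), $\nabla v$ is bounded on compact subintervals of $]0,T[$. Since $\nabla u^{(k)}=M_k^{-2}\nabla v$, it follows that $L_k<\infty$, and that $|\nabla u^{(k)}|\le1$ on $[s_k-2,s_k]$ for large $k$.

By (\ref{p1est}) and (\ref{norm}), $|f^{(k)}|\le cL_k$ on $I$. Applying (\ref{gradient}) at each $s\in[s_k,0]$, we obtain
$$L_k\le1+c\,(r^{-1}+rL_k)\qquad\mbox{for all }0<r\le1 .$$
Choose $r$ so that $cr\le1/2$. Then $L_k\le c$, and (\ref{u1}) follows from (\ref{p1est}). Estimate (\ref{u2}) is (\ref{pressure}) with $r=1$.

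For (\ref{u3}), it is enough to consider $0<\sigma=s-s'\le1$. The odd continuation of $u^{(k)}(s')$ is Lipschitz, so $|S(\sigma)u^{(k)}(s')-u^{(k)}(s')|\le c\sqrt\sigma$. By (\ref{heat}), (\ref{u1}) and (\ref{u2}), the integral in (\ref{duhamel}) is at most $c\int_0^\sigma(1+\tau^{-1/4})\,d\tau\le c\sqrt\sigma$. $\Box$

\medskip
After passing to a subsequence, we are in one of two situations.

\medskip\noindent
\textsc{Scenario 1:} $d_k\to\infty$. We move the origin to $d_ke_3$ and keep the notation for all functions. The boundary becomes the plane $y_3=-d_k$.

\medskip\noindent
\textsc{Scenario 2:} $d_k\to a<\infty$. The coordinates are left as they are.

\medskip
The following step is common to both. The reflected fields satisfy the Lipschitz bound in (\ref{u1}) and the bound (\ref{u3}) in all of $\R^3$. By the Arzel\`a--Ascoli theorem, along a further subsequence,
\begin{equation}\label{convu}
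u^{(k)}\to u\quad\mbox{uniformly on bounded subsets of }\R^3\times]-\infty,0].
\end{equation}
The limit satisfies $|u|\le1$ and $|\nabla u|\le c$, and it inherits (\ref{weakdiv}).

Since $K^\rho_{ij}\in L_1$, the functions $K^\rho_{ij}*(u^{(k)}_iu^{(k)}_j)$ also converge uniformly on bounded sets. By (\ref{split}), they differ from $\nabla p^{1(k)}$ by at most $c\rho$, and $\rho$ is arbitrary. So $\nabla p^{1(k)}$ converges in the same sense. Subtracting functions of time, we arrange that $p^{1(k)}(0,s)=0$. Then
\begin{equation}\label{convp}
p^{1(k)}\to p^1,\quad\nabla p^{1(k)}\to\nabla p^1\quad\mbox{uniformly on bounded sets.}
\end{equation}
Mean oscillations over each ball pass to the limit, and so does the equation for $p^{1(k)}$. Thus
\begin{equation}\label{limp1}
\sup_{s\le0}\|p^1(s)\|_{BMO(\R^3)}\le c,\qquad \Delta p^1=-\dv\dv(u\otimes u).
\end{equation}

\section{Scenario 1}

Let $\varphi\in C_0^\infty(Q_-)$. For large $k$, its support lies in $\{y_3>-d_k,\ s>s_k\}$, and (\ref{eqk}) gives
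\begin{multline*}
\int_{Q_-}\Big(u^{(k)}\cdot(\partial_s\varphi+\Delta\varphi)+u^{(k)}\otimes u^{(k)}:\nabla\varphi+p^{1(k)}\dv\varphi\Big)dy\,ds\\
=\int_{Q_-}\nabla p^{2(k)}\cdot\varphi\,dy\,ds .
\end{multline*}
In the present coordinates, (\ref{u2}) implies $|\nabla p^{2(k)}|\le c/(y_3+d_k)$, so the right-hand side tends to zero. By (\ref{convu}) and (\ref{convp}), identity (\ref{weak}) holds with $p=p^1$. In view of (\ref{limp1}), $u$ is a mild bounded ancient solution in $\R^3$. Finally, $|u(0,0)|=1$ by (\ref{norm}). This is the first alternative of Theorem \ref{main}.

\section{Scenario 2}

By (\ref{convu}) and (\ref{norm}), the limit $u$ vanishes at $y_3=0$ and $|u(ae_3,0)|=1$. In particular, $a>0$. The function $p^1$ is even in $y_3$ and has a continuous gradient, so $\partial_3p^1=0$ on the boundary. Together with (\ref{limp1}), this is condition (i) of Definition \ref{def}.

The fields $f^{(k)}=-\dv(u^{(k)}\otimes u^{(k)})-\nabla p^{1(k)}$ are uniformly bounded and converge in the sense of distributions. They therefore converge weakly-$*$ in $L_\infty(\R^3_+\times]s-1,s[)$ for every $s\le0$. By (\ref{formula}),
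$$\nabla p^{2(k)}(s)=\Pi(1)u^{(k)}(s-1)+\int_0^1\Pi(\tau)f^{(k)}(s-\tau)\,d\tau .$$
At a fixed point $y\in\R^3_+$, the second assertion of Lemma \ref{kernel} shows that both terms are integrals against $L_1$ kernels independent of $k$. Hence $\nabla p^{2(k)}(y,s)$ converges for every $y\in\R^3_+$ and $s\le0$.

Normalize the pressure by $p^{2(k)}(e_3,s)=0$, and integrate its gradient along the segment from $e_3$ to $y$. Since the logarithm in (\ref{u2}) is integrable near zero, we find that $|p^{2(k)}(y,s)|\le c|y-e_3|$ and that $p^{2(k)}$ converges pointwise to a function $p^2$. The functions $p^{2(k)}(\cdot,s)$ are harmonic and locally uniformly bounded. So $p^2(\cdot,s)$ is harmonic, and the gradients converge to $\nabla p^2$. Now (\ref{u2}) gives (\ref{logfinal}) at every point, and with it condition (ii).

For any admissible $\varphi$ and large $k$, the pair $u^{(k)}$, $p^{1(k)}+p^{2(k)}$ satisfies (\ref{weak}) in $\R^3_+$. No boundary terms arise, because both $u^{(k)}$ and $\varphi$ vanish at $y_3=0$. By dominated convergence, (\ref{weak}) holds for $u$ and $p^1+p^2$. This is the second alternative, and Theorem \ref{main} is proved. $\Box$

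\medskip
\textsc{Proof of Proposition \ref{small}.} Suppose that $v$ blows up at time $T$, and consider the fields (\ref{scale}). For large $k$, (\ref{norm}), (\ref{u1}) and the boundary condition give
$$1=|u^{(k)}(d_ke_3,0)|\le c\,d_k=c\,x_3^{(k)}|v(x^{(k)},t_k)|\le c\,\varepsilon .$$
This is impossible if $\varepsilon<1/c$. $\Box$

\begin{thebibliography}{99}

\bibitem{AG} K. Abe, Y. Giga, Analyticity of the Stokes semigroup in spaces of bounded functions, Acta Math. 211 (2013), 1--46.

\bibitem{AB} D. Albritton, T. Barker, Localised necessary conditions for singularity formation in the Navier--Stokes equations with curved boundary, arXiv:1811.00507.

\bibitem{BS} T. Barker, G. Seregin, Ancient solutions to Navier--Stokes equations in half space, arXiv:1503.07428.

\bibitem{Con} P. Constantin, Local formulas for the hydrodynamic pressure and applications, arXiv:1309.5789.

\bibitem{DHP} W. Desch, M. Hieber, J. Pr\"uss, $L^p$-theory of the Stokes equation in a half space, J. Evol. Equ. 1 (2001), 115--142.

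\bibitem{Gal} G. P. Galdi, An introduction to the Navier--Stokes initial-boundary value problem, in: Fundamental Directions in Mathematical Fluid Mechanics, Birkh\"auser, Basel, 2000, 1--70.

\bibitem{GHM} Y. Giga, P.-Y. Hsu, Y. Maekawa, A Liouville theorem for the planar Navier--Stokes equations with the no-slip boundary condition and its application to a geometric regularity criterion, arXiv:1310.6471.

\bibitem{Hey} J. G. Heywood, The Navier--Stokes equations: on the existence, regularity and decay of solutions, Indiana Univ. Math. J. 29 (1980), 639--681.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin, V. \v Sver\'ak, Liouville theorems for the Navier--Stokes equations and applications, Acta Math. 203 (2009), 83--105.

\bibitem{MMP} Y. Maekawa, H. Miura, C. Prange, Estimates for the Navier--Stokes equations in the half-space for non localized data, arXiv:1711.01651.

\bibitem{SS} G. Seregin, V. \v Sver\'ak, Rescalings at possible singularities of Navier--Stokes equations in half space, arXiv:1302.0141.

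\bibitem{Sol} V. A. Solonnikov, On nonstationary Stokes problem and Navier--Stokes problem in a half-space with initial data nondecreasing at infinity, J. Math. Sci. 114 (2003), 1726--1740.

\bibitem{Stein} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton University Press, 1993.

\bibitem{Ukai} S. Ukai, A solution formula for the Stokes equation in $\R^n_+$, Comm. Pure Appl. Math. 40 (1987), 611--621.

\end{thebibliography}

\end{document}
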